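\documentclass{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}

\title{A Drmota--Lalley--Woods Theorem for Differential Systems, and the Distribution of Patterns in Trivalent Maps and Linear Lambda Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear $\lambda$-terms, and the trivalent maps they encode, are specified by equations containing a derivative in a catalytic variable. Their generating functions diverge, and each class or parameter has so far needed its own analysis. We prove a counterpart of the Drmota--Lalley--Woods theorem for this setting. For every positive polynomial system $y=F(u,\eps,y)+\eps K\partial_u^py$ satisfying natural nondegeneracy conditions, we give an explicit asymptotic formula for the coefficient of $u^m\eps^k$, uniformly in $m$. The formula contains an exponent and a constant which depend on $p$ alone. We deduce that every additive parameter of such a system is either asymptotically Gaussian with linear variance, or converges in law after a linear centring. We then decide which case occurs for every syntactic pattern in random linear $\lambda$-terms, and more generally in $BCI(p)$-terms.
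\end{abstract}

\tableofcontents

\section{Introduction}

This work concerns combinatorial classes whose objects contain binders, the main examples being linear $\lambda$-terms and rooted trivalent maps of unrestricted genus. Our aim is a single theorem which does for these classes what the Drmota--Lalley--Woods theorem does for trees.

\subsection{Motivation and main results}

Let $u$ mark free variables and $\eps$ mark abstractions. A linear $\lambda$-term is a variable, an application, or a smaller term in which one free variable has been chosen and bound. Hence
\begin{equation}\label{eq:linear}
T=u+T^2+\eps\,\partial_uT .
\end{equation}
The same equation counts rooted trivalent maps \cite{BGJ,Zei}. Its solution diverges in $\eps$, so singularity analysis does not apply. Bodini, Singh and Zeilberger \cite{BSZ} obtained limit laws for four parameters of these and related objects, each through a specification tailored to it. They pointed to the lack of general tools for divergent series and proposed extending their list of parameters. The obstacle is that marking a new parameter usually turns \eqref{eq:linear} into a system with no explicit solution.

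For trees this obstacle was removed long ago. By the Drmota--Lalley--Woods theorem \cite{Drm}, \cite[Theorem VII.6]{FS}, all strongly connected nonlinear positive algebraic systems have the same type of asymptotics, and Gaussian laws follow by perturbation. We prove a corresponding statement for the positive systems
\begin{equation}\label{eq:system}
y=F(u,\eps,y)+\eps K\,\partial_u^py ,\qquad y=\sum_{k\ge0}y_k(u)\eps^k .
\end{equation}
Here $y$ is a vector of series, $K$ is a matrix, and $p\geq1$ is the number of variables captured by a binder. The series $y_0$ is algebraic. Let $u_*$ be its radius of convergence, let $J(u)=F_y(u,0,y_0(u))$, and write $\rho$ for the spectral radius. Put
\begin{equation}\label{eq:sS}
M(u)=(I-J(u))^{-1}K,\qquad s(u)=\rho(M(u))^{-1/p},\qquad S(u)=\int_u^{u_*}s(w)\,dw .
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that under the conditions of Definition~\ref{def:adm},
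\begin{equation}\label{eq:closed}
y_k(0)=\kappa_p\,\Gamma(pk+\beta_p)\,S(0)^{-pk}\,\bigl(R(0)+o(1)\bigr).
\end{equation}
The vector $R$ is given by an explicit quadrature. The numbers $\kappa_p>0$ and $\beta_p$ do not depend on the system:
\begin{equation}\label{eq:beta}
\beta_1=0,\qquad \kappa_1=\frac1{2\pi},\qquad\qquad \beta_p=\frac{1-3p}{4p+2}\quad(p\ge2).
\end{equation}
The theorem also counts structures with $m$ free variables, uniformly over all $m\ge0$.

From \eqref{eq:closed} we derive a dichotomy for additive parameters (Theorem~\ref{thm:laws}), and we apply it to all patterns in the syntax tree of a random term (Theorem~\ref{thm:patterns}). Table~\ref{tab:laws} summarises the outcome. Through the bijection of \cite{BGJ}, the case $p=1$ describes the canonical depth-first spanning tree of a random trivalent map.

\begin{table}[h]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
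Pattern with at least two nodes & Examples & Limit law of its number of occurrences\\
\midrule
No $\lambda$, or a hole below all the $\lambda$'s & $x\,x$,\quad $(\lambda\Box)\,\Box$,\quad $\lambda\lambda\Box$ & Gaussian, mean and variance linear in $k$\\
Every other pattern & $\lambda x$,\quad $(\lambda\Box)(\lambda\Box)$ & Discrete, without normalisation\\
\bottomrule
\end{tabular}
\caption{Patterns in a uniform closed linear or $BCI(p)$-term with $k$ abstractions.}
\label{tab:laws}
\end{table}

The proof has three parts. We first construct an approximate solution near the segment $[0,u_*)$ and convert it into a formal series by integrating along short arcs. We then use positivity to show that the linear part of the recurrence for $y_k$ does not amplify errors. Finally we control the nonlinear terms, and fix the constant by letting $m\to\infty$ for a large fixed $k$.

\subsection{Related work}

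Closed linear terms were enumerated asymptotically in \cite{BGJ}, and $BCI(p)$-terms in \cite{BGGJ}. The mean number of redices of a linear term was obtained in \cite{BGSWZ}. More recently Bodini has treated $BCK(p)$-terms \cite{BodBCK}, the depth of leaves in linear terms \cite{BodDepth}, and linear normal forms \cite{BodNormal}. The last of these is the closest predecessor of Theorem~\ref{thm:main}: for that particular class it exhibits a WKB structure, an Airy turning point and the constant $1/(2\pi)$. Among general tools for divergent series, \cite{Ben,Bor} deal with compositions, and \cite{BCDH} with Riccati equations in the size variable. Universality for equations with a divided difference in place of $\partial_u$, which describe planar objects, is studied in \cite{DNY}. We know of no earlier general result for systems such as \eqref{eq:system}.

Several of our ingredients come from elsewhere. The ``factorial over power'' form of \eqref{eq:closed} is the usual ansatz of exponential asymptotics \cite{Din,CKA}; for the analytic theory of turning points see \cite{FrS}. Validating an ansatz through the positivity of a bivariate recurrence is the method of \cite{EFLW}, where the recurrences are linear and scalar. The encoding of patterns by a system is analogous to the one used for trees in \cite{CDKK}.

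\section{Definitions and basic tools}

We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if also $g\lesssim f$. Implied constants, and constants named $C,C_i,c_i$, may depend on the system but not on $k$, $m$ or $u$. Inequalities between vectors are componentwise, $\one$ is the all-ones vector, and $\preceq$ is the coefficientwise order on series. Simple eigenvalues are algebraically simple.

\subsection{$\lambda$-terms and patterns}

\paragraph*{Terms.} The syntax tree of a $\lambda$-term has leaves $x$ (variables), unary nodes $\lambda$ (abstractions) and binary nodes (applications). In a \emph{$BCI(p)$-term} each abstraction binds exactly $p$ leaves below it, so linear terms are the case $p=1$. Leaving free leaves unnamed, these terms are counted by $T=u+T^2+\eps\,\partial_u^pT/p!$. A closed one with $k$ abstractions has $(2p+1)k-1$ nodes.

\paragraph*{Patterns.} A \emph{pattern} is a finite syntax tree which may also have \emph{holes} $\Box$ as leaves. Holes are not counted as nodes, and a pattern has at least one node. It \emph{occurs} at a node of a term if the syntax tree below that node can be obtained by filling the holes. For example, $(\lambda\Box)\,\Box$ occurs at the $\beta$-redices. A pattern is \emph{spinal} if it contains no $\lambda$, or if one of its holes lies below all its $\lambda$'s.

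\subsection{Differential systems}

In \eqref{eq:system}, $F$ is a vector of polynomials with nonnegative coefficients and $K$ is a constant nonnegative matrix. We assume $F(0,0,0)=0$ and $\rho(F_y(0,0,0))<1$. There is then a unique formal solution with $y_0(0)=0$, and its coefficients are nonnegative. Systems which are nonlinear in $\eps\partial_u^py,\ \eps^2\partial_u^{2p}y,\dots$ take the form \eqref{eq:system} once these quantities are added as unknowns.

\begin{definition}\label{def:adm}
The system \eqref{eq:system} is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] The series $y_0$ has a finite radius of convergence $u_*$ and converges at $u_*$. We have $\rho(J(u))<1$ for $|u|\le u_*$, $u\ne u_*$, and $\rho(J(u_*))=1$ is a simple eigenvalue.
\item[(A2)] Let $\ell_*,r_*\ge0$ be the left and right eigenvectors of $J(u_*)$, with $\one^{\mathsf T}r_*=\ell_*r_*=1$. Then
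\[a=\ell_*F_u,\qquad b=\tfrac12\ell_*F_{yy}(r_*,r_*),\qquad c=\ell_*Kr_*\]
are positive, the derivatives being taken at $(u_*,0,y_0(u_*))$.
\item[(A3)] For $0\le u<u_*$, the number $\rho(M(u))$ is positive and is a simple eigenvalue of $M(u)$.
\end{itemize}
\end{definition}

If the algebraic system $y=F(u,0,y)$ meets the hypotheses of the Drmota--Lalley--Woods theorem (nonlinear, strongly connected, aperiodic) and $K\ne0$, then all of this is automatic except (A3) at the single point $u=0$. The definition also allows reducible systems, which we need for patterns.

From now on the system is admissible. We set
\[x=u_*-u,\qquad \gamma=1+\frac1{2p},\qquad \beta=\beta_p,\qquad g_k=\Gamma(pk+\beta).\]
The matrix $P(u)=s(u)^pM(u)$ has the simple eigenvalue $1$. Let $\ell(u),r(u)\ge0$ be its eigenvectors, with $\one^{\mathsf T}r=\ell r=1$.

\paragraph*{The recurrence.} Let $\Phi_n(u)$ be the $n$-linear term in the Taylor expansion of $F$ in $(\eps,y)$ at $(u,0,y_0(u))$, and let $z_h=(\delta_{h,1},y_h)$. The entries of $\Phi_n$ are nonnegative series which converge at $u_*$. For $k\ge1$,
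\begin{equation}\label{eq:rec}
y_k=(I-J)^{-1}\Bigl(K\partial_u^py_{k-1}+\delta_{k,1}F_\eps+\sum_{n\ge2}\ \sum_{\substack{h_1+\dots+h_n=k\\ h_i\geq1}}\Phi_n(z_{h_1},\dots,z_{h_n})\Bigr).
\end{equation}
For $k\ge3$ we write this as
\begin{equation}\label{eq:split}
y_k=\cL y_{k-1}+Q_k,\qquad \cL=M\partial_u^p+N,\qquad N=(I-J)^{-1}\bigl(F_{yy}(y_1,\cdot)+F_{y\eps}\bigr),
\end{equation}
where $Q_k$ collects the terms in which every $h_i\le k-2$. The operator $\cL$ preserves $\preceq$ and does not depend on $k$.

\paragraph*{The turning point.} We write $O^*(x^\alpha)$ for $x^\alpha$ times a holomorphic function of $\sqrt x$ near $0$. Define positive numbers $\omega_1,\omega_2,\dots$ by $\omega_0=-1$ and
\begin{equation}\label{eq:omega}
\omega_k=\omega_{k-1}\prod_{i=0}^{p-1}\Bigl(p(k-1)+\frac{i-1/2}{\gamma}\Bigr)+\frac12\sum_{h=1}^{k-1}\omega_h\omega_{k-h}.
\end{equation}

\begin{lemma}\label{lem:local}
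Let $A=\gamma^{-1}(2\sqrt{ab}/c)^{1/p}$.
\begin{enumerate}
\item[(i)] $y_0=y_0(u_*)-\sqrt{ax/b}\;r_*+O^*(x)$ and $(I-J)^{-1}=r_*\ell_*/(2\sqrt{abx})+O^*(1)$.
\item[(ii)] $s=\gamma Ax^{1/(2p)}(1+O^*(\sqrt x))$ and $S=Ax^\gamma(1+O^*(\sqrt x))$. The functions $P,\ell,r$ are $O^*(1)$, the eigenvalue $1$ of $P(u_*)$ is simple, and $r(u_*)=r_*$.
\item[(iii)] For $k\ge1$, the series $y_k$ continues to a $\Delta$-domain at $u_*$, and
\[y_k=\sqrt{ax/b}\,(Ax^\gamma)^{-pk}\bigl(\omega_kr_*+O^*(\sqrt x)\bigr).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=y_0(u_*)+\eta r_*+w$ with $\ell_*w=0$. Since $I-J(u_*)$ is invertible on $\ker\ell_*$, the implicit function theorem gives $w$ as a holomorphic function of $(x,\eta)$ of size $O(|x|+|\eta|^2)$. Applying $\ell_*$ to $y=F(u,0,y)$ leaves
\[0=-ax+b\eta^2+O(|x|^2+|x\eta|+|\eta|^3).\]
Both solutions are holomorphic in $\sqrt x$, and the increasing function $y_0$ corresponds to $\eta<0$. By first-order perturbation, the eigenvalue of $J$ near $1$ is $1-2\sqrt{abx}+O^*(x)$. This proves (i). At the other points of the circle $|u|=u_*$ the matrix $I-J$ is invertible, so $y_0$ and $(I-J)^{-1}$ continue to a $\Delta$-domain.

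By (i), $\sqrt x\,M$ is $O^*(1)$. Its value at $x=0$ has rank one and trace $c/(2\sqrt{ab})>0$, which gives (ii).

For (iii) we use induction in \eqref{eq:rec}. The term $K\partial_u^py_{k-1}$ and the terms $\frac12F_{yy}(y_h,y_{k-h})$ have order $x^{1-\gamma pk}$. All others are smaller by a factor $O^*(\sqrt x)$. By (i), the leading term of $y_k$ is therefore $\eta_kr_*$, where $\eta_0=-\sqrt{ax/b}$ and
\[2\sqrt{abx}\,\eta_k=c\,\partial_u^p\eta_{k-1}+b\sum_{h=1}^{k-1}\eta_h\eta_{k-h}.\]
The substitution $\eta_k=\sqrt{ax/b}\,(Ax^\gamma)^{-pk}\omega_k$ turns this into \eqref{eq:omega}.
\end{proof}

\paragraph*{The amplitude.} Let $\nu=s/S$. We define $R=\varrho\,r$, where the scalar function $\varrho>0$ solves
\begin{equation}\label{eq:transport}
\frac{\varrho'}{\varrho}=\beta\nu-\frac{p-1}2\,\frac{s'}s-\ell r'-\delta_{p,1}\,s\,\ell Nr,\qquad \varrho=2\sqrt{ax/b}\,\bigl(1+O^*(\sqrt x)\bigr).
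\end{equation}
This normalisation is possible because the right-hand side of the equation is $-1/(2x)+O^*(x^{-1/2})$. Indeed, $\ell r'=O^*(x^{-1/2})$. For $p\ge2$ the first two terms have leading part $(\beta\gamma+\frac{p-1}{4p})/x=-1/(2x)$. For $p=1$ they vanish, while $y_1\sim c\,r_*/(4bx)$ gives $s\,\ell Nr\sim1/(2x)$.

\paragraph*{Estimates near the segment.} For a small $\delta_0>0$, let $\cU$ be the union of the discs $|w-u|<\delta_0(u_*-u)$ over $0\le u<u_*$. By Lemma~\ref{lem:local}, (A3) and compactness, all the functions above are holomorphic on $\cU$, as is $H=(I-P+r\ell)^{-1}$. They satisfy there
\begin{equation}\label{eq:sizes}
|S|\asymp|x|^\gamma,\quad|\nu|\asymp|x|^{-1},\quad|\varrho|\asymp|x|^{1/2},\quad M=O(|x|^{-1/2}),\quad N=O(|x|^{-\gamma p}),\quad P,\ell,r,H=O(1).
\end{equation}
After decreasing $\delta_0$, each differentiation costs a factor $O(1/|x|)$. We also note that $(I-P)H=I-r\ell$.

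\begin{lemma}\label{lem:convex}
The function $\mu(u)=u\nu(u)$ satisfies $\mu\asymp u/x$ and $\mu'\asymp1/x^2$ on $(0,u_*)$.
\end{lemma}

\begin{proof}
The estimates hold near both endpoints, so it suffices to show that $\mu'>0$. Put $u=e^t$. The entries of $M(e^t)^n$ are log-convex in $t$, hence so is $\rho(M(e^t))=\lim(\one^{\mathsf T}M^n\one)^{1/n}$; this is Kingman's theorem \cite{Kin}. Thus $f(t)=e^ts(e^t)$ is log-concave. It vanishes at $t_*=\log u_*$, where $f'/f\to-\infty$. Since $S=\int_t^{t_*}f$, we get $-f(t)=\int_t^{t_*}f'<S\,f'(t)/f(t)$. This says that $\mu=f/S$ has a positive derivative.
\end{proof}

For $m\ge0$ and $k\ge1$, the \emph{saddle point} $\xi=\xi_{m,k}\in(0,u_*)$ is thus uniquely defined by
\begin{equation}\label{eq:saddle}
pk\,\mu(\xi)=m+1 .
\end{equation}
In formulas evaluated at $\xi$, the letter $x$ stands for $u_*-\xi$.

\subsection{Rapidly growing sequences}

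Fix $d\ge2$. Let $\sum^{(k)}$ denote the sum over compositions $h=(h_1,\dots,h_n)$ of $k$ with $2\le n\le d$ and all $h_i\le k-2$. Let $\binom kh$ be the multinomial coefficient.

\begin{lemma}\label{lem:seq}
We have $\sum^{(k)}\binom kh^{-1}=O(k^{-2})$. Moreover, if a nondecreasing sequence $B_k\ge1$ satisfies
\[B_k\le B_{k-1}+C\sum\nolimits^{(k)}\binom kh^{-1}B_{h_1}\cdots B_{h_n}\]
for all large $k$, then it is bounded.
\end{lemma}

\begin{proof}
Put $j=k-\max h_i$ and $\theta_0=d/(d-1)$. Then $2\le j\le k/\theta_0$, there are $O(j^d)$ compositions with a given $j$, and $\binom kh\ge\binom kj\ge(k/j)^j\ge (k/j)^2\theta_0^{\,j-2}$. Hence
\begin{equation}\label{eq:multi}
\sum\nolimits^{(k)}\binom kh^{-1}\theta^{\,j}=O(k^{-2})\qquad\text{for each fixed }\theta<\theta_0 .
\end{equation}
Taking $\theta=1$ gives the first claim. It also gives $B_k\le b_0^{\,k}$ by induction, for a large constant $b_0$.

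Suppose that $b_1=\limsup B_k^{1/k}>1$. Choose $1<b_-<b_1<b_+$ with $b_+/b_-<\theta_0$. For infinitely many $k$, the number $B_k/b_-^k$ exceeds all earlier terms of this sequence. For such $k$ we bound the factor of largest index by $b_-^{-j}B_k$ and the product of the others by $O(b_+^j)$. Then \eqref{eq:multi} gives $B_k\le B_k/b_-+O(k^{-2})B_k$, which is impossible for large $k$.

So $B_h\lesssim\theta^h$ for every $\theta>1$. Bounding the factor of largest index by $B_{k-1}$, we get $B_k\le(1+O(k^{-2}))B_{k-1}$ from \eqref{eq:multi}.
\end{proof}

\section{Differential systems and universality of coefficient asymptotics}

In this section we prove the asymptotic formula. We introduce norms adapted to the expected size of $y_k$ and bound $Q_k$ in them. We then build approximate solutions of the linear recurrence $y_k=\cL y_{k-1}$, use them to bound the powers of $\cL$, and assemble the schema.

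\subsection{A scale of norms}

For $k\ge1$ and a formal series $f=\sum f_mu^m$ with scalar or vector coefficients, set
\[E_k(u)=\frac{g_k\,x^{1/2}S(u)^{-pk}}{\sqrt{1+ku/x^2}},\qquad\Omega_k(m)=\inf_{0<u<u_*}E_k(u)u^{-m},\qquad\|f\|_k=\sup_{m\ge0}\frac{|f_m|}{\Omega_k(m)} .\]

\begin{lemma}\label{lem:norms}
\begin{enumerate}
\item[(i)] For all large $k$ and all $m\ge0$, we have $\Omega_k(m)\asymp E_k(\xi)\xi^{-m}$.
\item[(ii)] If $f\succeq0$, then $|f(u)|\lesssim\sqrt k\,\|f\|_k\,g_k\,x^{1/2}S(u)^{-pk}$ for $0<u<u_*$.
\item[(iii)] We have $\|f\|_k\lesssim k^{-p}\|f\|_{k-1}$. The norm $\|y_k\|_k$ is finite, and so is $\|f\|_k$ for every polynomial $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We must bound $E_k(u)u^{-m}$ from below. It is $g_k$ times the product of $e^{\phi}$ and $W$, where $\phi=-pk\log S(u)-m\log u$ and $W=x^{1/2}(1+ku/x^2)^{-1/2}$. With $t=\log u$ we have $d\phi/dt=pk\mu-m$.

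Let $u<\xi$. Then $W(u)\ge W(\xi)$. Since $d\log\mu/dt\ge c_0>0$, we have $pk\mu(u)\le(m+1)(u/\xi)^{c_0}$, and so $d\phi/dt\le(u/\xi)^{c_0}$. Integrating, $\phi(\xi)-\phi(u)\le1/c_0$.

Let $u>\xi$, and put $q=(u_*-\xi)/(u_*-u)$. Then $W(u)\ge q^{-3/2}(\xi/u)^{1/2}W(\xi)$. By Lemma~\ref{lem:convex}, $\mu(w)-\mu(\xi)\gtrsim1/(u_*-w)$ as soon as $u_*-w\le(u_*-\xi)/2$. Hence
\[\phi(u)-\phi(\xi)=\log\frac u\xi+pk\int_\xi^u\bigl(\mu(w)-\mu(\xi)\bigr)\frac{dw}w\ \ge\ \log\frac u\xi+c_1k\max\Bigl(0,\log\frac q2\Bigr).\]
This compensates for the loss in $W$ once $c_1k\ge3/2$.

(ii) Let $u'=u+x/(2k)$. Summing $|f_m|u^m\le\|f\|_kE_k(u')(u/u')^m$ gives $|f(u)|\le\|f\|_kE_k(u')\,2ku'/x$. Now $S(u')^{-pk}\lesssim S(u)^{-pk}$ because $\nu\lesssim1/x$, and $(1+ku'/(u_*-u')^2)^{-1/2}\le x/\sqrt{ku'}$.

(iii) As $S$ is bounded, $E_{k-1}\lesssim k^{-p}E_k$. Now fix $k$ and put $n=\gamma pk\ge3/2$. Then $E_k(u)\asymp_k x^{3/2-n}$, which is bounded below, so polynomials have finite norm. By Lemma~\ref{lem:local}(iii) and the transfer theorem \cite[Theorem VI.4]{FS}, $[u^m]y_k=O_k((m+1)^{n-3/2}u_*^{-m})$. Finally $\sup_m(m+1)^{n-3/2}(u/u_*)^m=O_k(x^{3/2-n})$.
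\end{proof}

We take $d$ in Lemma~\ref{lem:seq} to be the degree of $F$.

\begin{lemma}\label{lem:nonlinear}
If $\|z_h\|_h\le B_h$ for all $h\le k-2$, then $\|Q_k\|_k\lesssim\sum^{(k)}\binom kh^{-1}B_{h_1}\cdots B_{h_n}$.
\end{lemma}

\begin{proof}
Consider one term of $Q_k$, and say that $h_n$ is its largest index, so $h_n\ge k/d$. For nonnegative series $f,f'$ and $u>0$ we have $u^m[u^m](ff')\le f(u)\sup_if'_iu^i$. We apply this with $f'$ a component of $z_{h_n}$. We bound $(I-J)^{-1}$ by $O(x^{-1/2})$, the form $\Phi_n$ by $O(1)$, and the other $z_{h_i}$ by Lemma~\ref{lem:norms}(ii). Thus $u^m$ times the $m$-th coefficient of the term is
\[\lesssim x^{-1/2}\,B_{h_n}E_{h_n}(u)\prod_{i<n}\Bigl(\sqrt{h_i}\,B_{h_i}g_{h_i}x^{1/2}S^{-ph_i}\Bigr)\ \lesssim\ E_k(u)\,\frac{g_{h_1}\cdots g_{h_n}}{g_k}\prod_{i<n}\sqrt{h_i}\,\prod_{i\le n}B_{h_i},\]
where we used $n\ge2$. Since $g_h\asymp(ph)!\,h^{\beta-1}$ with $\beta\le0$, the factor multiplying $E_k(u)\prod B_{h_i}$ is $\lesssim\prod(ph_i)!/(pk)!\le\binom kh^{-1}$.
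\end{proof}

\subsection{Approximate solutions}

An \emph{amplitude} is a vector function $\varphi$ which is holomorphic on $\cU$, real on the real axis, and $O(|x|^{1/2})$. Constants below may depend on $\varphi$. The natural candidates for $y_k$ are the functions $g_kS^{-pk}\varphi$. They are defined only on $\cU$, so we assign them coefficients locally.

Fix a small $\delta<\delta_0/2$ and let $\theta(u)=\min(\pi,\delta x/u)$. For $m\in\mathbb Z$ put
\[\langle f\rangle_{m,u}=\frac1{2\pi}\int_{-\theta(u)}^{\theta(u)}f(ue^{i\theta})\,(ue^{i\theta})^{-m}\,d\theta,\qquad Y_k[\varphi]=\sum_{m\ge0}\bigl\langle g_kS^{-pk}\varphi\bigr\rangle_{m,\xi_{m,k}}\,u^m .\]
For small $u$ the arc is a full circle bounding a disc in $\cU$, and $\langle f\rangle_{m,u}$ is the Taylor coefficient of $f$. Define also
\begin{equation}\label{eq:D}
D_k(m)=\chi_m\,\frac{g_k\,x^{1/2}S(\xi)^{-pk}\xi^{-m}}{\sqrt{2\pi pk\,\xi\mu'(\xi)}},\qquad\chi_m=\frac{\sqrt{2\pi}\,(m+1)^{m+1/2}}{e^{m+1}\,m!}.
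\end{equation}
Here $\chi_m\to1$. Moreover $k\xi\mu'(\xi)\asymp k\xi/x^2\gtrsim1$ by \eqref{eq:saddle}. Hence $D_k(m)\asymp\Omega_k(m)$ for large $k$, by Lemma~\ref{lem:norms}(i).

\begin{lemma}\label{lem:saddle}
If $\delta$ is small enough, then
\begin{equation}\label{eq:arc}
|S(ue^{i\theta})|^{-1}\le S(u)^{-1}\exp(-c_0u\theta^2/x^2)\qquad\text{for }|\theta|\le\theta(u).
\end{equation}
For every amplitude $\varphi$, as $k\to\infty$ and uniformly in $m\ge0$,
\begin{equation}\label{eq:value}
[u^m]Y_k[\varphi]=D_k(m)\bigl(x^{-1/2}\varphi(\xi)+o(1)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(t)=-\log S(e^t)$. At real points $\psi''=u\mu'\asymp u/x^2$, and on the arcs $\psi'''=O(u/x^3)$. Taylor's formula gives \eqref{eq:arc} for $|\theta|\le c_1x$. Next, near $0$ we have $-\log S(w)=-\log S(0)+\nu(0)w+O(w^2)$. Together with $1-\cos j\theta\le j^2(1-\cos\theta)$, this gives \eqref{eq:arc} for all $\theta$ when $u\le u_0$, for some $u_0>0$. It remains to take $\delta\le c_1u_0$.

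By \eqref{eq:arc}, any function which is $O(x^{1/2})$ on the arc at $\xi$ contributes $O(E_k(\xi)\xi^{-m})$ when put in place of $\varphi$. On this arc, $\varphi(w)-\varphi(\xi)=O(x^{1/2}\xi|\theta|/x)$. So replacing $\varphi(w)$ by $\varphi(\xi)$ causes an error $O(k^{-1/2}E_k(\xi)\xi^{-m})$.

It remains to evaluate $S(\xi)^{pk}\xi^m\langle S^{-pk}\rangle_{m,\xi}$. Passing to subsequences, we may assume that $m$ is fixed or tends to infinity. If $m$ is fixed, then $pk\,\xi\mu'(\xi)\to m+1$ and the integrand tends to $\exp((m+1)(e^{i\theta}-1)-im\theta)$. The limit is $e^{-m-1}(m+1)^m/m!$, as required. If $m\to\infty$, then $k\xi\to\infty$ and the logarithm of the integrand is
\[i\theta-\tfrac12pk\,\xi\mu'(\xi)\theta^2+O(k\xi|\theta|^3/x^3).\]
We rescale $\theta$ by $(pk\,\xi\mu'(\xi))^{-1/2}$ and conclude by dominated convergence, using \eqref{eq:arc}.
\end{proof}

For an amplitude $\varphi$, define
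\[\cT\varphi=\frac p\nu\,P\Bigl(\varphi'+\Bigl(\frac{p-1}2\,\frac{s'}s-\beta\nu\Bigr)\varphi\Bigr)+\delta_{p,1}SN\varphi .\]
This is again an amplitude, by \eqref{eq:sizes}.

\begin{lemma}\label{lem:action}
For every amplitude $\varphi$,
\[\Bigl\|\cL Y_{k-1}[\varphi]-Y_k[P\varphi]-\frac1{pk}Y_k[\cT\varphi]\Bigr\|_k=O(k^{-2}).\]
\end{lemma}

\begin{proof}
Let $n=p(k-1)$ and $f=g_{k-1}S^{-n}\varphi$. On the arcs,
\[\partial_u^p(S^{-n}\varphi)=S^{-n}(n\nu)^p\Bigl(\varphi+\frac1n\Bigl(\frac{p\varphi'}\nu+\binom p2\frac{\nu'}{\nu^2}\varphi\Bigr)+O(n^{-2}x^{1/2})\Bigr).\]
We have $S^p\nu^pM=P$ and $\nu'/\nu^2=1+s'/(s\nu)$. Also $n^pg_{k-1}/g_k=1-(p\beta+\binom p2)/n+O(n^{-2})$ and $S^pN=O(1)$. Therefore, as functions,
\[\cL f=g_kS^{-pk}\Bigl(P\varphi+\frac{\cT\varphi}{pk}+O(k^{-2}x^{1/2})\Bigr).\]
The error term contributes $O(k^{-2}\Omega_k(m))$ to $\langle\cL f\rangle_{m,\xi}$. So it suffices to show that
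\begin{equation}\label{eq:commute}
[u^m]\cL Y_{k-1}[\varphi]-\langle\cL f\rangle_{m,\xi}=O(k^{-2}\Omega_k(m)).
\end{equation}
Write $\hat f_j=[u^j]Y_{k-1}[\varphi]$, $M=\sum M_iu^i$ and $N=\sum N_iu^i$. The two quantities in \eqref{eq:commute} are
\[\sum_{i=0}^m\Bigl(M_i\frac{(m-i+p)!}{(m-i)!}\hat f_{m-i+p}+N_i\hat f_{m-i}\Bigr)\quad\text{and}\quad\sum_{i\ge0}\Bigl(M_i\langle f^{(p)}\rangle_{m-i,\xi}+N_i\langle f\rangle_{m-i,\xi}\Bigr).\]
If $\xi$ is below a small constant and $k$ is large, all the arcs involved are full circles, and the two sums are equal. Otherwise $\xi\asymp1$ and $m\asymp k/x$. We then split both sums at $i_0=\sqrt k/x$.

\emph{Terms with $i>i_0$.} Evaluating $M$ and $N$ at $\xi+x/2$ gives
\[\sum_{i>i_0}M_i\xi^i\lesssim x^{-1/2}e^{-c_1\sqrt k},\qquad\sum_{i>i_0}N_i\xi^i\lesssim x^{-\gamma p}e^{-c_1\sqrt k}.\]
By \eqref{eq:value} and the definition of $\Omega_{k-1}$, we have $|\hat f_j|\xi^j\lesssim E_{k-1}(\xi)$ for all $j$. By \eqref{eq:arc}, the same bound holds for $|\langle f\rangle_{j,\xi}|\xi^j$. Derivatives and factorial ratios cost a factor $O((k/x)^p)$. Since $x^{-1/2-p}E_{k-1}=x^{-\gamma p}E_{k-1}\asymp k^{-p}E_k$, these terms contribute $O(e^{-c_1\sqrt k}\Omega_k(m))$ to either sum.

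\emph{Terms with $i\le i_0$.} At the ends of an arc of radius $u\asymp1$ we have $\theta(u)\gtrsim x$, so \eqref{eq:arc} gains a factor $e^{-c_2k}$ there. Integrating by parts $p$ times turns $\langle f^{(p)}\rangle_{m-i,\xi}$ into $\frac{(m-i+p)!}{(m-i)!}\langle f\rangle_{m-i+p,\xi}$, up to boundary terms carrying this factor.

Now let $m-i_0\le j\le m+p$. By Lemma~\ref{lem:convex}, $|\xi_{j,k-1}-\xi|\lesssim x/\sqrt k$. By Cauchy's theorem, $\hat f_j-\langle f\rangle_{j,\xi}$ is an integral along two paths of length $O(x)$, formed by the ends of the arcs of intermediate radii. Between these radii, $S(u)^{-n}u^{-j}$ varies by a factor $e^{O(\sqrt k)}$. Summing over $i$ with \eqref{eq:sizes}, the total discrepancy is $O(e^{-c_2k/2}\Omega_k(m))$. This proves \eqref{eq:commute}.
\end{proof}

Equation \eqref{eq:transport} says precisely that $\ell\,\cT R=0$. Hence the amplitude $R_1=H\cT R$ satisfies $(I-P)R_1=\cT R$. Since also $PR=R$, the last two lemmas give the following.

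\begin{corollary}\label{cor:V}
The series $V_k=Y_k[R]+Y_k[R_1]/(pk)$ satisfy $\|V_k-\cL V_{k-1}\|_k=O(k^{-2})$. Uniformly in $m$, we have $[u^m]V_k=D_k(m)(x^{-1/2}R(\xi)+o(1))$.
\end{corollary}

\subsection{Stability of the linear recurrence}

\begin{lemma}\label{lem:stable}
There are $j_0$ and $C$ such that $\|\cL^{k-j}f\|_k\le C\|f\|_j$ for all $k\ge j\ge j_0$ and all vector series $f$.
\end{lemma}

\begin{proof}
We construct a supersolution. The series $V_k$ alone will not do, because some components of $r$ may vanish.

Fix $u\in[0,u_*]$ and let $\mathcal Z$ be the set of components where $r(u)=0$. Since $Pr=r$, the rows of $P$ indexed by $\mathcal Z$ vanish outside the columns indexed by $\mathcal Z$. Since the eigenvalue $1$ is simple, the block $P_{\mathcal Z}$ has spectral radius less than $1$. The identity $(I-P)H\one=\one-(\ell\one)r$ then gives $(H\one)_{\mathcal Z}=(I-P_{\mathcal Z})^{-1}\one\ge\one$. By compactness there are constants $C_0,c_0>0$ such that
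\[\zeta=H\one+C_0r\ge c_0\one\qquad\text{on }[0,u_*].\]
For a large constant $C_1$ we also have $(I-P)\zeta+C_1x^{-1/2}R\ge\one$.

Let $Z_k=Y_k[x^{1/2}\zeta]$, and identify $D_k$ with the series $\sum_mD_k(m)u^m$. By Lemmas~\ref{lem:saddle} and~\ref{lem:action}, for large $k$,
\[\tfrac12c_0D_k\one\preceq Z_k\preceq C_2D_k\one,\qquad Z_k-\cL Z_{k-1}+C_1V_k\succeq\tfrac12D_k\one .\]
For $k\ge j$ put
\[w_k=(k-j+k_1)^{-3/2},\qquad L_k=C_1\sum_{i=j}^{k-1}w_i,\qquad U_k=w_kZ_k+L_kV_k,\]
where $k_1\ge2$ is a constant. The $L_k$ are bounded independently of $j$ and $k_1$. For $k>j$,
\begin{align*}
U_k-\cL U_{k-1}&=w_{k-1}(Z_k-\cL Z_{k-1}+C_1V_k)-(w_{k-1}-w_k)Z_k+L_{k-1}(V_k-\cL V_{k-1})\\
&\succeq\Bigl(\tfrac12w_{k-1}-\frac{3C_2}{2k_1}w_{k-1}-C_3k^{-2}\Bigr)D_k\one .
\end{align*}
Choose $k_1\ge6C_2$, and then $j_0\ge k_1$ large. As $w_{k-1}\ge k^{-3/2}$, the right-hand side is nonnegative. Hence $\cL^{k-j}U_j\preceq U_k$.

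Now $U_j=k_1^{-3/2}Z_j$ has all its coefficients $\gtrsim\Omega_j(m)$, while $\|U_k\|_k\lesssim1$. The claim follows because $\cL$ preserves $\preceq$.
\end{proof}

\subsection{Differential schema}

\begin{theorem}[Differential schema]\label{thm:main}
For each $p\ge1$, the limit $\kappa_p=\lim\omega_k/(2\Gamma(pk+\beta_p))$ exists in $(0,\infty)$, and $\kappa_1=1/(2\pi)$. For every admissible system \eqref{eq:system}, as $k\to\infty$ and uniformly in $m\ge0$,
\[[u^m\eps^k]\,y=\kappa_p\,\chi_m\,\frac{\Gamma(pk+\beta_p)\,S(\xi)^{-pk}\,\xi^{-m}}{\sqrt{2\pi pk\,\xi\mu'(\xi)}}\Bigl(R(\xi)+o\bigl(\sqrt{u_*-\xi}\bigr)\Bigr).\]
Here $S,R,\xi,\chi_m$ are defined in \eqref{eq:sS}, \eqref{eq:transport}, \eqref{eq:saddle} and \eqref{eq:D}. In particular \eqref{eq:closed} holds.

If the coefficients of $F$ and $K$ depend analytically on a real parameter, over an open interval on which the system is admissible, then $S(0)$ and $R(0)$ are analytic in this parameter and the estimate is locally uniform in it.
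\end{theorem}

\begin{proof}
\emph{Step 1: the norms $\|y_k\|_k$ are bounded.} We may assume $j_0\ge3$. By \eqref{eq:split},
\[y_k=\cL^{k-j_0}y_{j_0}+\sum_{i=j_0+1}^k\cL^{k-i}Q_i .\]
For a large constant $C$, define $B_k=C$ for $k\le j_0$, and $B_k=B_{k-1}+C\sum^{(k)}\binom kh^{-1}\prod B_{h_i}$ for $k>j_0$. By induction, Lemmas~\ref{lem:norms}(iii), \ref{lem:nonlinear} and~\ref{lem:stable} give $\|z_k\|_k\le B_k$. By Lemma~\ref{lem:seq} the $B_k$ are bounded, and consequently $\|Q_k\|_k=O(k^{-2})$.

\emph{Step 2: many free variables.} Fix $j\geq j_0$, put $n=\gamma pj$, and let $m\to\infty$. At $\xi=\xi_{m,j}$ we have $x\sim nu_*/m$, $\ \xi^{-m}\sim e^nu_*^{-m}$ and $pj\,\xi\mu'(\xi)\sim nu_*^2/x^2$. So
\[D_j(m)\sim\frac{g_jA^{-pj}\,m^{n-3/2}u_*^{1/2-n-m}}{\sqrt{2\pi}\,n^{n-1}e^{-n}} .\]
Comparing with the transfer theorem applied to Lemma~\ref{lem:local}(iii), we find
\begin{equation}\label{eq:match}
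\lim_{m\to\infty}\frac{[u^m]y_j}{D_j(m)}=\frac{\sqrt{2\pi}\,n^{n-1}e^{-n}}{\Gamma(n-1/2)}\;\frac{\omega_j}{g_j}\,\sqrt{\frac ab}\;r_* .
\end{equation}
The first factor tends to $1$ as $j\to\infty$, by Stirling's formula. Step 1 therefore shows that $\omega_j/g_j$ is bounded.

Next, $\omega_k/g_k\ge(1-O(k^{-2}))\,\omega_{k-1}/g_{k-1}$. For $p=1$, keep the terms $h=1$ and $h=k-1$ in \eqref{eq:omega}; as $\omega_1=1/3$, this gives $\omega_k\ge(k-1)\omega_{k-1}$ for $k\geq3$. For $p\ge2$, drop the sum in \eqref{eq:omega} and use the identity $\sum_{i<p}(i-\frac12)/\gamma=\sum_{i<p}(\beta+i)$. A bounded positive sequence with this property has a positive limit, which we call $2\kappa_p$. This applies to every $p$, since $y=u+y^2+\eps\partial_u^py$ is admissible.

Since $x^{-1/2}R(\xi)\to2\sqrt{a/b}\,r_*$ as $m\to\infty$, Corollary~\ref{cor:V} and \eqref{eq:match} now give
\[\limsup_{m\to\infty}\frac{|[u^m](y_j-\kappa_pV_j)|}{\Omega_j(m)}<\eta_j\]
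for some sequence $\eta_j\to0$.

\emph{Step 3: propagation.} Fix $j>j_0$. By Step 2, $y_j-\kappa_pV_j=f_1+f_2$, where $f_1$ is a polynomial and $\|f_2\|_j\le\eta_j$. For $k>j$,
\[y_k-\kappa_pV_k=\cL^{k-j}f_1+\cL^{k-j}f_2+\sum_{i=j+1}^k\cL^{k-i}\bigl(Q_i-\kappa_p(V_i-\cL V_{i-1})\bigr).\]
By Lemma~\ref{lem:stable}, Step 1 and Corollary~\ref{cor:V}, the last two parts have $k$-norm $O(\eta_j+1/j)$. For the first part we apply Lemma~\ref{lem:stable} with both indices lowered by one, which is possible because $\cL$ does not depend on $k$:
\[\|\cL^{k-j}f_1\|_k\lesssim k^{-p}\|\cL^{k-j}f_1\|_{k-1}\lesssim k^{-p}\|f_1\|_{j-1}\longrightarrow0 .\]
Letting $k\to\infty$ and then $j\to\infty$, we obtain $\|y_k-\kappa_pV_k\|_k\to0$. By Corollary~\ref{cor:V}, this is the stated formula. For $m=0$ we have $\xi\to0$, $\ S(\xi)^{-pk}\sim e\,S(0)^{-pk}$ and $pk\,\xi\mu'(\xi)\to1$, which gives \eqref{eq:closed}.

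\emph{Step 4: the constant $\kappa_1$.} For \eqref{eq:linear} we have $s=R=\sqrt{1-4u}$ and $S(0)=1/6$. So there are $\sim\kappa_16^k(k-1)!$ closed linear terms with $k$ abstractions. By \cite[Theorem 3.3]{BGJ} this number is $\sim\frac3\pi6^{k-1}(k-1)!$, whence $\kappa_1=1/(2\pi)$.

\emph{Step 5: parameters.} Since $a,b,c>0$ and the eigenvalues involved are simple, the implicit function theorem shows that $u_*$ and all the expansions of Lemma~\ref{lem:local} vary analytically with the parameter. The substitution $x=u_*t^{2p}$ in the integrals defining $S$ and $\varrho$ shows that $S(0)$ and $R(0)$ are analytic. All constants above, including those in the transfer theorem, can then be chosen locally uniformly.
\end{proof}

\begin{remark}
The sequence $\omega_k$ determines the universality class. For $p=1$, the numbers $6^k\omega_k/2=1,5,60,1105,\dots$ count rooted trivalent maps. For $p=2$, the numbers $(25/12)^k\omega_k$ satisfy the Painlev\'e~I recurrence which governs the constants $t_g$ of map enumeration in fixed genus (see \cite[Section 3.1]{CC}).
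\end{remark}

\section{Gaussian and discrete limit laws}

We now mark a parameter in the system. We first show that only two behaviours are possible and give a combinatorial test to tell them apart. We then apply the test to patterns, and finish with an example in which all constants are explicit.

\subsection{Limit law schema}

Suppose that each coefficient of $F$ and $K$ is a finite sum of terms $c_we^{\tau w}$, with $c_w>0$ and $w\in\mathbb R$. Suppose also that the system is admissible for all $\tau$ in an open interval around $0$. Let $\mathbf e\ge0$ be a row vector with $\mathbf eR(0)>0$ at $\tau=0$. The total mark $X_k$ of a random closed structure with $k$ binders is defined by
\[\E\,e^{\tau X_k}=\frac{\mathbf e\,y_k(0;\tau)}{\mathbf e\,y_k(0;0)},\qquad\text{and we put}\qquad\Lambda(\tau)=p\log\frac{S(0;0)}{S(0;\tau)} .\]

Regard each term $c\,u^ie^{\tau w}$ in the entry $(q,q')$ of $M$ as an edge from $q$ to $q'$ with label $(i,w)$. By (A3) and continuity, a single strongly connected component of this graph attains $\rho(M)$ for all $u>0$ and all $\tau$. We call it \emph{dominant}. The parameter is \emph{degenerate} if there are reals $\alpha,\alpha'$ such that every closed walk in the dominant component, of length $n$ and total label $(i,w)$, satisfies $w=\alpha i+\alpha'n$.

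\begin{theorem}[Limit law schema]\label{thm:laws}
If the parameter is not degenerate, then $\Lambda''(0)>0$ and
\[\frac{X_k-\Lambda'(0)k}{\sqrt{\Lambda''(0)k}}\ \overset{D}{\longrightarrow}\ \mathcal N(0,1).\]
If it is degenerate, then $\Lambda(\tau)=(p\alpha+\alpha')\tau$, and $X_k-(p\alpha+\alpha')k$ converges in law. The limit has moment generating function $G(\tau)=\mathbf eR(0;\tau)/\mathbf eR(0;0)$. In both cases all moments converge.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, uniformly for real $\tau$ near $0$,
\begin{equation}\label{eq:quasi}
\E\,e^{\tau X_k}=e^{k\Lambda(\tau)}\bigl(G(\tau)+o(1)\bigr).
\end{equation}
Convergence of moment generating functions near $0$ implies convergence in law and of all moments \cite{Cur}. Applying this with $\tau=t/\sqrt k$ in the first case, and with fixed $\tau$ in the second, we see that it suffices to prove the claims about $\Lambda$.

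Let $\Psi(t,\tau)=\frac1p\log\rho(M(e^t;\tau))-t$, extended by $+\infty$ for $e^t\ge u_*(\tau)$. It is convex, by the argument of Lemma~\ref{lem:convex}, and $S(0;\tau)=\int e^{-\Psi(t,\tau)}dt$.

In the degenerate case, comparing traces of powers of the dominant block gives $\rho(M(e^t;\tau))=e^{\alpha'\tau}\rho(M(e^{t+\alpha\tau};0))$. A change of variable yields $S(0;\tau)=e^{-(\alpha+\alpha'/p)\tau}S(0;0)$, as claimed.

Now suppose the parameter is not degenerate, and fix $t_0<\log u_*(0)$. Normalising the dominant block at $(t_0,0)$ by its Perron vector gives an irreducible Markov chain with labelled steps. The Hessian of $p\Psi$ at $(t_0,0)$ is the asymptotic covariance matrix of the total label. Cutting trajectories at their returns to a fixed state shows that this matrix is singular only if some nonzero linear form in $(i,w)$ is proportional to the length on all closed walks. Such a form cannot involve $w$, by nondegeneracy. It cannot involve $i$ alone, for then $\rho(M(u;0))$ would be a constant times a power of $u$, whereas it blows up at $u_*$. So the Hessian is positive definite.

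Take smooth bump functions $\phi_1,\phi_2\geq0$ with small supports, equal to $1$ near $t_0$ and near $0$ respectively. For small $\eta>0$, the function $\Psi-\eta\tau^2\phi_1(t)\phi_2(\tau)$ is still convex. By Pr\'ekopa's theorem \cite{Pre}, marginals of log-concave functions are log-concave. Hence
\[\tau\longmapsto\int e^{-\Psi+\eta\tau^2\phi_1\phi_2}\,dt=S(0;\tau)+\eta\tau^2\int\phi_1(t)\,e^{-\Psi(t,0)}\,dt+O(\tau^3)\]
is log-concave. Differentiating twice at $0$ gives $\Lambda''(0)\ge2p\eta\int\phi_1e^{-\Psi(t,0)}dt\,/\,S(0;0)>0$.
\end{proof}

\subsection{Distribution of patterns in $\lambda$-terms and trivalent maps}

A pattern with a single node occurs a deterministic number of times. The next theorem covers all the others.

\begin{theorem}\label{thm:patterns}
Let $\pi$ be a pattern with at least two nodes. Let $X^\pi_k$ be its number of occurrences in a uniform closed $BCI(p)$-term with $k$ abstractions.
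\begin{enumerate}
\item[(i)] If $\pi$ is spinal, there are $\mu_\pi,\sigma_\pi>0$ such that $(X_k^\pi-\mu_\pi k)/(\sigma_\pi\sqrt k)\overset{D}{\to}\mathcal N(0,1)$.
\item[(ii)] If $\pi$ is not spinal, then $X_k^\pi$ converges in law to a random variable with values in $\mathbb N$.
\end{enumerate}
All moments converge. The counts of finitely many spinal patterns, centred and divided by $\sqrt k$, converge jointly to a Gaussian vector.
\end{theorem}

\begin{proof}
We mark a real linear combination of the counts of finitely many patterns. Choose $h$ larger than the height of each of them. The \emph{state} of a term is its syntax tree with every subtree at depth $h$ replaced by a hole. It determines which patterns occur at the root, and it is determined by the type of the root and the states of its children.

Introduce one unknown $y_\sigma$ for each state $\sigma$, and let $w(\sigma)$ be the mark of the root. According to the type of the root of $\sigma$,
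\[y_\sigma=e^{\tau w(\sigma)}u,\qquad y_\sigma=e^{\tau w(\sigma)}\sum y_{\sigma_1}y_{\sigma_2},\qquad\text{or}\qquad y_\sigma=e^{\tau w(\sigma)}\frac{\eps}{p!}\sum\partial_u^py_{\sigma_1},\]
where the sums run over compatible states of the children. This system has the form \eqref{eq:system}, and we take $\mathbf e=\one^{\mathsf T}$.

\emph{Conditions (A1) and (A2).} At $\eps=0$ only the states without $\lambda$ survive. So an edge of $J$ leads from an application to one of its children, provided the state of the other child has no $\lambda$. Let $\mathcal C$ be the set of states with a hole and no $\lambda$.

From a state in $\mathcal C$ one reaches any state along $J$, by walking down to a hole and filling it suitably. From a state outside $\mathcal C$, an edge of $J$ leads to a smaller tree without holes, or brings a $\lambda$ closer to the root. Thus $J$ has no cycle outside $\mathcal C$.

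The equations for $\mathcal C$ form a strongly connected nonlinear system. It is aperiodic, since its solutions have positive coefficients in all large degrees. The Drmota--Lalley--Woods theorem gives (A1). Moreover $\ell_*$ is positive everywhere and $r_*$ is positive on $\mathcal C$, which gives (A2).

\emph{Condition (A3).} Let $u>0$ and consider the graph of $J+K$. A walk of length $h$ from $\sigma$ passes through all the $\lambda$'s of $\sigma$ and arrives at a hole. Conversely, if $\sigma$ has a hole below all its $\lambda$'s, one reaches any state from $\sigma$ by filling that hole. So exactly one strongly connected component contains cycles, and it contains edges of $K$. It follows that the graph of $M$ also has exactly one component containing cycles. The Perron--Frobenius theorem then gives (A3). For $u=0$ we have $M=K$, whose only cycle is the loop at the state $\lambda^h\Box$.

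Theorem~\ref{thm:laws} therefore applies to every linear combination. By the Cram\'er--Wold device, this gives joint normality.

\emph{Closed walks.} Now mark the single pattern $\pi$. Closed walks of the dominant component correspond to \emph{periodic spines}. Such a spine is an infinite syntax tree described by a periodic word, containing at least one $\lambda$, over the letters $\lambda$, $L(t)$ and $R(t)$. The last two letters are applications where the spine continues to the left or to the right, and the other child is a finite tree $t$ without $\lambda$. Per period, $n$ counts the $\lambda$'s, $i$ counts the leaves, and $w$ counts the occurrences of $\pi$.

A pattern occurs in some periodic spine if and only if it is spinal. If $\pi$ is not spinal, the parameter is degenerate with $\alpha=\alpha'=0$, and (ii) follows.

Let $\pi$ be spinal, and suppose that $w=\alpha i+\alpha'n$ for all periodic spines. There are two cases.
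\begin{itemize}
\item \emph{$\pi$ has no application.} Then $\pi=\lambda^j\Box$ with $j\ge2$. The word $\lambda$ gives $\alpha'=1$. The words $\lambda^hL(x)$ and $\lambda^hL(xx)$ give $1-j=\alpha=2\alpha$, a contradiction.
\item \emph{$\pi$ has an application.} The word $\lambda$ gives $\alpha'=0$, and $\alpha>0$ because $\pi$ occurs in some spine. So $\pi$ occurs in both $\lambda^hL(x)$ and $\lambda^hR(x)$. This forces $\pi=\lambda^j(\Box\,\Box)$, with $j\ge1$ since $\pi$ has at least two nodes. But this pattern occurs once per period in both $\lambda^hL(x)$ and $\lambda^hL(xx)$, so $1=\alpha=2\alpha$, a contradiction.
\end{itemize}
Hence $\sigma_\pi^2=\Lambda''(0)>0$. As $X_k^\pi\geq0$, the function $\Lambda$ is nondecreasing, and so $\mu_\pi=\Lambda'(0)>0$.
\end{proof}

\begin{remark}
The limit in (ii) can be computed from \eqref{eq:transport}. For instance, giving weight $v\ge1$ to the identity subterms of a linear term adds $\eps(v-1)$ to \eqref{eq:linear}. This multiplies $R(0)$ by $\exp\int_0^{1/4}2(v-1)(1-4u)^{-1/2}du=e^{v-1}$, and we recover the $Poisson(1)$ law of \cite{BSZ}.
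\end{remark}

\subsection{Redices and normal forms}

Let $T_1$ count abstractions and $T_2$ all other terms, with weight $v\ge0$ per redex. Then
\[T_1=\frac{\eps}{p!}\,\partial_u^p(T_1+T_2),\qquad T_2=u+(vT_1+T_2)(T_1+T_2).\]
Put $u=B-B^2$ with $0\le B\le\frac12$, and let $q=1-2B$ and $\Delta=1+(v-1)B$. We have $y_0=(0,B)$, and $M$ has rank one. The system is admissible for every $v\ge0$, with
\[a=b=1,\qquad\ell=(1,1),\qquad r=\frac1\Delta\binom{q}{(1+v)B},\qquad s^p=\frac{p!\,q}\Delta,\qquad du=q\,dB .\]

\begin{corollary}
For $p=1$ and fixed $v\ge0$, the number $X_k$ of redices satisfies
\[\E\,v^{X_k}\sim\Bigl(\frac{1+v}2\Bigr)^2\Bigl(6\int_0^{1/2}\frac{(1-2B)^2}{1+(v-1)B}\,dB\Bigr)^{-k}.\]
For $p\ge2$, the probability that a closed $BCI(p)$-term with $k$ abstractions is $\beta$-normal is asymptotic to
\[2^{\frac{p-2}{2p+1}}\Bigl(\frac{4p+2}p\int_0^{1/2}\frac{(1-2B)^{1+1/p}}{(1-B)^{1/p}}\,dB\Bigr)^{-pk-\beta_p}.\]
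\end{corollary}

\begin{proof}
Here $\ell r'=0$ and $\one^{\mathsf T}R=\varrho$. For $p=1$ we have $y_1=\Delta q^{-2}r$, so \eqref{eq:transport} becomes $d\log\varrho/dB=-2/q-2(v-1)/\Delta$. Its normalised solution is $\varrho=q(1+v)^2/(4\Delta^2)$.

For $p\ge2$, the function $\varrho$ is proportional to $s^{-(p-1)/2}S^{-\beta}$. Consider the ratios between the cases $v=0$ and $v=1$. At $u_*$, those of $s$ and $S$ tend to $2^{1/p}$ and that of $\varrho$ tends to $1$. At $u=0$, that of $s$ equals $1$. In both cases we conclude by \eqref{eq:closed}.
\end{proof}

For $p=1$ this gives $\Lambda'(0)=1/8$, the mean found in \cite{BGSWZ}, and $\Lambda''(0)=29/320$. At $v=0$ it gives the asymptotic number $\frac1{8\pi}(k-1)!\,(\log2-\frac12)^{-k}$ of closed linear normal forms, the class studied in \cite{BodNormal}.

\section{Conclusion and future directions}

Positive differential systems fall into universality classes indexed by $p$. Within a class, the growth rate of a system is an integral of a Perron eigenvalue, and its additive parameters are either Gaussian or tight around a linear function. For linear $\lambda$-terms and trivalent maps, this determines the type of limit law for every syntactic pattern.

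Two restrictions of the schema suggest further work. First, size is measured by the number of binders, and binder arities are multiples of the smallest one. Affine and $BCK(p)$-terms counted by nodes are therefore not covered. Second, there is a single catalytic variable. Several such variables would allow one to count terms with finitely many types, with the integral $S$ presumably replaced by the solution of a Hamilton--Jacobi equation.

\end{document}
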